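\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\title{Uniformization of the foliations\\ produced by the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\newtheorem{myrem}{Remark}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Q{\mathbb{Q}} \def\N{\mathbb{N}}
\def\PP{\mathbb{P}} \def\ii{\mathrm{i}}
\def\cO{\mathcal{O}} \def\cI{\mathcal{I}} \def\cF{\mathcal{F}}
\def\cH{\mathcal{H}} \def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
Let $(L,h)$ be a pseudoeffective line bundle on a compact K\"ahler manifold $X$ of dimension $n$. By work of Demailly--Peternell--Schneider and Wu, the classes of $H^q(X,K_X\otimes L\otimes\cI(h))$ correspond to parallel $L$-valued holomorphic forms. We classify these forms in degree $q=n-1$, with no assumption on the singularities of $h$. Each of them is the differential of a map to a curve, or of a developing map to the Euclidean plane, the round sphere or a surface of revolution. It follows that nonvanishing in this degree for two powers of $(L,h)$ forces $c_1(L)$ to be the class of an effective $\Q$-divisor. In arbitrary numerical dimension, we determine the rigid semipositive line bundles for which the Kawamata--Viehweg vanishing range is sharp: they are equivariant pull-backs of anticanonical bundles of flag manifolds.
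\end{abstract}

\section{Introduction}

The purpose of this paper is to identify the geometry responsible for the higher cohomology of an adjoint bundle $K_X\otimes L$, where $L$ is pseudoeffective. The hard Lefschetz theorem turns a cohomology class into a holomorphic foliation, and we uniformize the space of leaves of this foliation. The main obstacle is that both the metric and the foliation are singular, so that the structure theory of Riemannian foliations does not apply.

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\ge2$, and $dd^c=\frac{\ii}{2\pi}\partial\overline\partial$. A Zariski open set is the complement of a proper analytic subset. We consider a line bundle $L$ with a singular metric $h=e^{-\varphi}$ whose curvature current $T=dd^c\varphi$ is positive. The multiplier ideal $\cI(h)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable.

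\begin{mydef}
A section $s\in H^0(X,\Omega^p_X\otimes L\otimes\cI(h))$ is {\rm parallel} if $\partial s=\partial\varphi\wedge s$ in every local trivialization of $L$.
\end{mydef}

Both sides of this equation have locally integrable coefficients. Our starting point is the following result. The surjectivity of the Lefschetz map is due to Demailly, Peternell and Schneider, and its refinement to an isomorphism is due to Wu.

\begin{mythm}{\rm(\cite{DPS01}, \cite{Wu19})}\label{HL}
Multiplication by $\omega^q$ is an isomorphism from the space of parallel sections of $\Omega_X^{n-q}\otimes L\otimes\cI(h)$ onto $H^q(X,K_X\otimes L\otimes\cI(h))$.
\end{mythm}

Wu also observed that the kernel of a parallel section is integrable. Later work has extended the Lefschetz map to other coefficients (see e.g.\ \cite{Wat26}). Here we ask which foliations occur, and what their existence says about $(X,L)$.

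The groups in Theorem \ref{HL} vanish when $n-q$ is less than the numerical dimension of $(L,h)$ (\cite{Cao14}, \cite{GZ15}). For $q=n$, a parallel section is a section of $L$ of constant norm, so the first interesting degree is $q=n-1$. If $T$ is a divisor, this degree belongs to the Hodge theory of rank one unitary local systems, as in \cite{Bea92} and \cite{Ara97}. If $h$ is smooth, the group is dual to $H^1(X,L^{-1})$ and can be studied through rank two bundles, as in \cite{Rei88}. Our main result covers every metric. To a twisted $1$-form $s$ we attach the positive $(1,1)$-form
$$\eta=\ii\,e^{-\varphi}s\wedge\overline s .$$
We identify a conformal metric on a Riemann surface with its area form.

\begin{mythm}\label{main}
Let $(L,h)$ be a pseudoeffective line bundle on $X$. A nonzero section $s\in H^0(X,\Omega^1_X\otimes L\otimes\cI(h))$ is parallel if and only if
$$\eta=w^*\eta_C$$
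on the universal cover of a Zariski open set $X^\circ$, where $w$ is a holomorphic submersion to a Riemann surface $C$ with a conformal metric $\eta_C$, the map $w$ is equivariant for an action $\rho$ of $\pi_1(X^\circ)$ on $C$ by holomorphic isometries, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $C$ is an algebraic curve with a possibly singular metric, $\rho$ is trivial, and $w$ is meromorphic on $X$.
\item $(C,\eta_C)$ is the Euclidean plane.
\item $(C,\eta_C)$ is a round sphere, and the image of $\rho$ is dense in $\mathrm{PSU}(2)$.
\item $C=\C^*$, the metric $\eta_C$ is rotation invariant, of finite area and of nonnegative curvature, and $\rho$ acts by maps $w\mapsto\zeta w^{\pm1}$ with $|\zeta|=1$.
\end{enumerate}
In particular, every nonzero class in $H^{n-1}(X,K_X\otimes L\otimes\cI(h))$ comes from one of these four geometries.
\end{mythm}

Away from the zeros of $s$, the equation $\eta=w^*\eta_C$ means that
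$$(L,h,s)\simeq(w^*T_C,\,w^*\eta_C,\,dw).$$
Thus the theorem describes the metric $h$ as well as the foliation. All four cases are needed (section~6). Case (c) contains Mumford's strictly nef line bundles on ruled surfaces, and case (d) already occurs on $\PP^2$. On projective manifolds, rank two representations such as those of case (c) are classified in \cite{CS08} and \cite{LPT16}.

A first application is a statement of Castelnuovo--de Franchis type.

\begin{mycor}\label{CdF}
Assume that $T$ is not a finite or countable sum of divisors. Then either $h^{n-1}(X,K_X\otimes L\otimes\cI(h))\le1$, or $(L,h)$ is pulled back from a curve on a Zariski open set.
\end{mycor}

The hard Lefschetz theorem was applied in \cite{DPS01} to the nonvanishing problem for $K_X$, starting from cohomology in infinitely many powers. In degree $n-1$, two powers suffice, and no assumption on $K_X$ is needed.

\begin{mycor}\label{nonvan}
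Assume that $c_1(L)$ is not the class of an effective $\Q$-divisor. Then
$$H^{n-1}(X,K_X\otimes L^m\otimes\cI(h^m))=0$$
for all $m\ge1$, with at most one exception. For an exceptional $m$, the group has dimension one and $(L^m,h^m)$ is in case {\rm(c)}.
\end{mycor}

Our second theorem extends case (c) to higher codimension. Let $L$ be semipositive, meaning that $h$ can be chosen smooth, and let $\nu$ be the largest integer with $c_1(L)^\nu\ne0$. Then $H^q(X,K_X\otimes L)=0$ for $q>n-\nu$, and we look at the borderline degree $q=n-\nu$. We call $L$ {\it rigid} if $c_1(L)$ contains only one closed positive current. A flag manifold is a rational homogeneous projective manifold.

\begin{mythm}\label{flag}
Let $L$ be a rigid semipositive line bundle on $X$ of numerical dimension $\nu$, with $1\le\nu<n$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $H^{n-\nu}(X,K_X\otimes L)\ne0$.
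\item There are a flag manifold $Z$ of dimension $\nu$, a representation $\rho$ of $\pi_1(X)$ with dense image in a compact transitive subgroup of $\mathrm{Aut}(Z)$, and a $\rho$-equivariant holomorphic map $w:\widetilde X\to Z$ of generic rank $\nu$, such that $L$ is the descent of $w^*K_Z^{-1}$.
\end{enumerate}
When they hold, the group in {\rm(i)} has dimension one, and $H^{n-\nu}(X,K_X\otimes L^m)=0$ for $m\ge2$.
\end{mythm}

By the Tits alternative, (ii) implies that $\pi_1(X)$ contains a nonabelian free group. On all other manifolds, the vanishing range for rigid semipositive line bundles therefore improves by one. In degrees $q<n-1$, we do not classify parallel forms outside the setting of Theorem \ref{flag}.

The closest earlier results are those of Touzet. Building on \cite{Dem02}, he uniformized singular codimension one foliations whose {\it conormal} bundle is pseudoeffective (\cite{Tou11}, \cite{Tou14a}). There the curvature has the opposite sign and the transverse metric is bounded, whereas our $\eta$ can have positive Lelong numbers and positive self-intersection. He also proved in \cite{Tou14b} that a {\it regular} codimension one foliation with an invariant current has an invariant hypersurface or a transverse metric of constant curvature. For smooth foliations of higher codimension with negative transverse Ricci curvature, see \cite{CT23}.

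We borrow from Touzet the use of the Hodge index theorem to compare invariant currents. The alternative between a fibration and a pluriharmonic first integral appears in Koike's study of smooth semipositive forms of numerical dimension one \cite{Koi24}, and logarithmic foliations of the kind found in (d) appear in \cite{Per06}.

In section 2 we solve the Poisson equation on the space of leaves, across arbitrary singularities. In section 3 we use the spectral theory of the resulting Green operator as a substitute for the completeness of the holonomy, and prove Theorem \ref{main}. Section 4 contains the proofs of the corollaries, section 5 that of Theorem \ref{flag}, and section 6 the examples. The standard facts on positive currents and multiplier ideals that we use can be found in \cite{Dem} and \cite{Dem12}.

\section{Transverse currents and their potentials}

Fix a nonzero parallel section $s$ of $\Omega^1_X\otimes L\otimes\cI(h)$. Locally $s\wedge ds=0$, so $s$ defines a codimension one foliation $\cF$ whose singular set $\Sigma$ has codimension at least two. By a {\it chart} we mean a coordinate polydisc $(z,y_1,\dots,y_{n-1})$ in $X\setminus\Sigma$ in which $s=f\,dz$. The level sets of $z$ are the {\it plaques}.

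\begin{mydef}
A measurable function is {\rm basic} if in every chart it agrees almost everywhere with a function of $z$. A real function $v$ is {\rm moderate} if $e^{k|v|}\in L^1(X)$ for every $k$. A closed positive $(1,1)$-current $R$ on $X$ is {\rm transverse} if $R\wedge dz=0$ in every chart, and {\rm diffuse} if its Siu decomposition has no divisorial part.
\end{mydef}

A transverse current is locally the pull-back of a measure on the $z$-disc. If the current is diffuse, this measure has no atom by Siu's theorem, so the Lelong numbers vanish outside $\Sigma$.

In a chart, put $\phi=\varphi-\log|f|^2$. The equation $\partial s=\partial\varphi\wedge s$ says that $\partial\phi\wedge dz=0$. Since $\phi$ is real, it depends only on $z$, and
\begin{equation}\label{local}
\eta=e^{-\phi(z)}\,\ii\,dz\wedge d\overline z,\qquad dd^c\phi=T-[\operatorname{div}s].
\end{equation}
Thus $\eta$ is a metric on the local spaces of leaves. It is closed on $X\setminus\Sigma$ and has finite mass, so it is a diffuse transverse current on $X$ by the Skoda--El Mir theorem. By the strong openness theorem \cite{GZ15}, its coefficients belong to $L^{1+\eps}$ for some $\eps>0$.

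We call {\it admissible} the currents $e^v\eta$ with $v$ basic and moderate. They are again diffuse and transverse, with coefficients in some $L^{1+\eps}$. These notions persist on a modification $p:X'\to X$. Indeed, the pull-back of the current $\eta$ has finite mass, so $p^*s$ is a parallel section of $\Omega^1_{X'}\otimes p^*L\otimes\cI(p^*h)$. Moreover, moderate functions remain moderate by H\"older's inequality, because a small negative power of the Jacobian of $p$ is integrable.

\begin{myprop}\label{poisson}
Let $S$ be admissible, and let $R$ be a diffuse transverse current with $\int_XR\wedge\omega^{n-1}=\int_XS\wedge\omega^{n-1}$. Then $R-S=dd^cv$ for a basic moderate function $v$.
\end{myprop}

We need two lemmas. The first controls boundary terms along an analytic set.

\begin{mylem}\label{cutoff}
Let $A\subsetneq X$ be analytic. There are functions $\chi_j\in C_c^\infty(X\setminus A)$, increasing to $1$ on $X\setminus A$, with the following property. For each closed positive $(1,1)$-current $S$ with coefficients in $L^{1+\eps}$, there is a constant $C_S$ such that
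$$\limsup_{j\to\infty}\int_X|u|\,\bigl|dd^c\chi_j\wedge S\wedge\omega^{n-2}\bigr|\le\frac{C_S}{k}$$
whenever $e^{k|u|}\in L^1(X)$.
\end{mylem}

\begin{proof}
By \cite[Lemma 2.1]{DP04}, there is a function $\gamma=c\log\sigma\le0$, with $c>0$ and $dd^c\gamma\ge-\omega$, where $\sigma\ge0$ is smooth with zero set $A$. Put $\chi_j=\chi(\gamma/j)$, where $\chi$ is smooth, nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,0]$. Since $\sigma\ge e^{-2j/c}$ on the support of $\chi_j$, we have $|dd^c\chi_j|\le Ce^{Nj}$ for some $N>0$.

Choose a smooth convex function $M$, constant on $(-\infty,-3]$, with $M'\le1$ everywhere and $M',M''>0$ on $[-2,-1]$. The smooth closed form $\beta_j=2\omega+j\,dd^cM(\gamma/j)$ satisfies
$$\beta_j\ge\omega+M'(\gamma/j)\,(\omega+dd^c\gamma)+j^{-1}M''(\gamma/j)\,d\gamma\wedge d^c\gamma .$$
Hence $\pm dd^c\chi_j\le Cj^{-1}\beta_j$. The integral of $\beta_j\wedge S\wedge\omega^{n-2}$ does not depend on $j$. For any $a>0$, the set $\{|u|\le aj\}$ therefore contributes at most $C'a$, with $C'$ independent of $u$, $a$ and $j$.

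Let $b$ be the exponent conjugate to $1+\eps$. The set $\{|u|>aj\}$ contributes at most
$$Ce^{Nj}\|S\|_{L^{1+\eps}}\Big(\int_{|u|>aj}|u|^b\,\omega^n\Big)^{1/b}=O\big(e^{Nj-kaj/2b}\big).$$
This tends to $0$ for $a=3bN/k$.
\end{proof}

For a modification $p:X'\to X$, we write $R'$ for the diffuse part of $p^*R$. All modifications below are compositions of blow-ups with smooth centers lying over $\Sigma$. They are K\"ahler, and a function on $X'$ can be viewed as a function on $X\setminus\Sigma$.

\begin{mylem}\label{blow}
Let $R$ be diffuse and transverse, and let $k\in\N$. There is such a modification on which the multiplier ideal $\cI(kR)$ becomes invertible. On any modification with this property, if $R'=\alpha'+dd^c\psi'$ with $\alpha'$ smooth, then $e^{k|\psi'|}\in L^1(X)$.
\end{mylem}

\begin{proof}
By Skoda's theorem, $\cI(kR)$ is trivial outside $\Sigma$, so the first assertion follows from Hironaka's theorem. Let $\psi$ be a local potential of $R$, and let $g_i$ be local generators of $\cI(kR)$. The Ohsawa--Takegoshi theorem gives $k\psi\le\log\sum|g_i|^2+O(1)$. Hence the divisor $k(p^*R-R')$ dominates the divisor of the ideal $(g_i\circ p)$. It follows that $e^{-k\psi'}\le Ce^{-k\psi}\sum|g_i|^2$, which is locally integrable on $X$. Finally, $\psi'$ is bounded above.
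\end{proof}

We shall integrate by parts along the leaves. Let $u$ be smooth on almost every plaque. Assume that $u$ and its first two derivatives along the plaques are locally integrable against $S\wedge\omega^{n-1}$. A partition of unity, Fubini's theorem and Stokes' formula on the plaques give
\begin{equation}\label{stokes}
\int\chi\,dd^c_\cF u\wedge S\wedge\omega^{n-2}=\int u\,dd^c\chi\wedge S\wedge\omega^{n-2},\qquad\chi\in C^\infty_c(X\setminus\Sigma),
\end{equation}
where the subscript $\cF$ denotes differentiation along the plaques.

\begin{proof}[Proof of Proposition \ref{poisson}]
{\it Step 1: $R$ and $S$ are cohomologous.} Fix $k$, and take $p,\alpha',\psi'$ as in Lemma \ref{blow}. On $H^{1,1}(X',\R)$ consider the form $Q(a,b)=\int a\wedge b\wedge p^*\omega^{n-2}$.

In a chart, $\psi'$ is the sum of a subharmonic function of $z$ and a smooth function, and $dd^c_\cF\psi'=-\alpha'$ on almost every plaque. Formula \eqref{stokes} and Lemma \ref{cutoff}, with $A=\Sigma$, give
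$$Q(R',S')=\lim_j\int\chi_j\,\alpha'\wedge S\wedge\omega^{n-2}=-\lim_j\int\psi'\,dd^c\chi_j\wedge S\wedge\omega^{n-2}\le\frac{C_S}k .$$
On the other hand, $Q(R',R')\ge0$. Indeed, let $\omega'$ be a K\"ahler form on $X'$. By \cite{Dem92}, for each $\eps>0$ the class $\{R'+\eps\omega'\}$ contains a positive current with analytic singularities in codimension at least two, and the square of such a current is a positive current. Likewise $Q(S',S')\ge0$. So $\delta'=\{R'-S'\}$ satisfies $Q(\delta',\delta')\ge-2C_S/k$.

Put $\delta=\{R-S\}$. Both $\delta'$ and $p^*\delta$ are $Q$-orthogonal to $p^*\omega$. By the Hodge index theorem and continuity, $Q$ is negative semidefinite on this orthogonal space. Since $Q(\delta',p^*\delta)=Q(p^*\delta,p^*\delta)$, the Cauchy--Schwarz inequality yields
$$0\le-\int_X\delta^2\wedge\omega^{n-2}\le2C_S/k .$$
As $k$ is arbitrary and $\delta$ is primitive, $\delta=0$. We write $R-S=dd^cv$.

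{\it Step 2: $v$ is moderate.} Choose $p$ so that both $\cI(kR)$ and $\cI(kS)$ become invertible. On $X'$, the current $R'$ is diffuse and transverse, and $S'$ is admissible. Step 1, applied on $X'$, shows that $\{R'\}$ and $\{S'\}$ are proportional, and pushing forward shows that they are equal. The exceptional real divisor $p^*(R-S)-(R'-S')$ thus has zero class, so it vanishes. Hence $v\circ p$ is a difference of potentials of $R'$ and $S'$, and Lemma \ref{blow} gives $e^{k|v|}\in L^1(X)$.

{\it Step 3: $v$ is basic.} In a chart, $v$ is the sum of a function of $z$ and a pluriharmonic function. The function $u=\sqrt{1+v^2}$ is moderate, and $dd^c_\cF u=u^{-3}d_\cF v\wedge d^c_\cF v$. By \eqref{stokes} and Lemma \ref{cutoff},
$$\int_{X\setminus\Sigma}u^{-3}\,d_\cF v\wedge d_\cF^cv\wedge S\wedge\omega^{n-2}\le C_S/k\qquad\hbox{for all }k .$$
The density of $S$ is positive almost everywhere, so $d_\cF v=0$.
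\end{proof}

\section{Proof of Theorem \ref{main}}

If $\eta=w^*\eta_C$, then $\varphi-\log|f|^2$ is a function of $z$ in the charts of $X^\circ$. So $\partial s=\partial\varphi\wedge s$ almost everywhere, and $s$ is parallel. From now on we assume that $s$ is parallel.

\subsection*{Reduction to a regular metric of positive curvature}

Suppose first that $\cF$ has a nonconstant meromorphic first integral. After resolving it and taking the Stein factorization, we get a Zariski open set $X^\circ$ and a submersion $w:X^\circ\to C$ onto an algebraic curve, with connected fibers, which defines $\cF$. By \eqref{local}, $\eta$ descends to $C$. This is case (a).

Otherwise, by the theorem of Jouanolou and Ghys \cite{Ghy00}, only finitely many prime divisors are invariant by $\cF$. Let $D$ be their union, and put
$$U=X\setminus(D\cup\Sigma).$$
Let $R$ be the diffuse part of $T$. By \eqref{local}, $R$ is locally the pull-back of the nonatomic part of the signed measure $dd^c\phi$, and the atoms of this measure correspond to plaques in $D$. So $R$ is transverse, and on $U$ it is the curvature $dd^c\phi$ of $\eta$.

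If $R=0$, the metric $\eta$ is flat on $U$. Its local isometries to the plane continue to a developing map, and we are in case (b).

Assume that $R\ne0$. We regularize $\eta$ by a Ricci iteration (compare \cite{Rub08}). Start from $\eta_0=\eta$ and $R_0=R$. Proposition \ref{poisson} defines inductively constants $c_j>0$ and basic moderate functions $v_j$ by
$$R_j-c_j\eta_j=dd^cv_j,\qquad\eta_{j+1}=e^{v_j}\eta_j,\qquad R_{j+1}=c_j\eta_j .$$
Write $\eta_j=e^{-\phi_j}\,\ii\,dz\wedge d\overline z$. On $U$ we have $dd^c\phi_j=R_j$. Since $\phi_0$ has no Lelong numbers there, every power of $e^{-\phi_0}$ is locally integrable. By elliptic regularity, $\phi_j$ is of class $C^{2j-1,\alpha}$ for $j\ge1$ and $\alpha<1$. Thus
$$g=\eta_6$$
is an admissible metric of class $C^{11}$ on $U$. Its Gauss curvature $K$ is a positive constant times $e^{-v_5}$, a basic function of class $C^9$.

If $v_j$ is constant for some $j\ge1$, then $\eta_{j-1}$ and $\eta_j$ are proportional, so $v_{j-1}$ is constant. Hence, if $K$ is constant, then $v_0$ is constant and $\eta$ itself has constant positive curvature on $U$. It then develops to a round sphere, and if the monodromy is dense we are in case (c). If the monodromy is not dense, its closure is not transitive on the sphere. It therefore preserves a nonconstant real analytic function, which we can pull back to $U$.

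It remains to prove that (d) holds under the following assumption.

\smallskip
$(*)$\quad{\it There is a nonconstant basic function $f_0$ of class $C^9$ on $U$.}

\subsection*{The Green operator}

The gradient $\nabla$ and the Laplacian $\Delta$ of a basic function are now taken on the $z$-discs, for the metric $g$. Thus $4\pi\,dd^cv=(\Delta v)\,g$. Let $\tau=g\wedge\omega^{n-1}$, and let $\cH$ be the Hilbert space of real basic functions in $L^2(\tau)$ with mean zero.

For $a\in\cH$, the currents $a^+g$ and $a^-g$ are diffuse, transverse and of equal mass. By Proposition \ref{poisson}, there is a unique moderate $Ga\in\cH$ with
$$4\pi\,dd^c(Ga)=a\,g\quad\hbox{on }X .$$

The operator $G$ is injective. It is also compact. Indeed, fix a smooth form $\alpha$ in the class of $g$. For $\|a\|\le1$, the function $Ga$ is, up to a constant, a bounded multiple of a difference of two $\alpha$-psh functions with supremum $0$. Such functions form a compact subset of $L^b(X)$ for every finite $b$, hence of $L^2(\tau)$.

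Finally, $G$ is symmetric. The measure $a\tau$ is a fixed multiple of $\Delta_\omega(Ga)\,\omega^n$, where $\Delta_\omega$ is the Laplacian of $X$. By H\"older's inequality its density lies in some $L^{1+\eps}$, while moderate functions lie in every $L^b$. Smoothing by the heat operator of $X$ therefore justifies Green's formula $\int a\,Ga'\,d\tau=\int a'\,Ga\,d\tau$.

By the spectral theorem, the basic $L^2$ functions have a Hilbert basis $(e_j)_{j\ge0}$, with $e_0$ constant, such that
$$\Delta e_j=-\lambda_je_j .$$
The $e_j$ are of class $C^{10}$ on $U$.

\subsection*{Local symmetry}

\begin{mylem}\label{dep}
Any two basic $C^1$ functions $f_1,f_2$ on $U$ satisfy $df_1\wedge df_2=0$.
\end{mylem}

\begin{proof}
Write $df_1\wedge df_2=Jg$, with $J$ basic and continuous. If $J\not\equiv0$, then $W=\{a<|J|<b\}$ is nonempty for some $0<a<b$. On $W$, the fibers of $(f_1,f_2)$ are locally single plaques. Since $J,f_1,f_2$ are constant on the closure of each leaf, the leaves contained in $W$ are closed hypersurfaces of $U$. The integral over $\R^2$ of the volumes of the fibers in $W$ is a constant times $\int_W|J|\,d\tau<\infty$. So some leaf in $W$ has finite volume. By Bishop's theorem its closure is an invariant divisor of $X$ that meets $U$, contrary to the definition of $U$.
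\end{proof}

A local function $r$ of $z$ is a {\it normal parameter} if $|\nabla r|=1$, and if $\Delta r$ and all basic $C^1$ functions on $U$ are locally functions of $r$.

\begin{mylem}\label{normal}
Let $x\in U$. There is a basic function $v$ of class $C^{10}$ on $U$ with $\Delta v=1$ near $x$. Unless $v$ has a nondegenerate minimum at $x$ as a function of $z$, there is a normal parameter of class $C^6$ near $x$. A normal parameter is unique up to $r\mapsto\pm r+c$.
\end{mylem}

\begin{proof}
Take $v=G(\chi(f_0))$, where $\chi$ is smooth, bounded, equal to $1$ near $f_0(x)$, and such that $\chi(f_0)$ has mean zero. Near $x$, the set where $dv\ne0$ is dense, which gives the uniqueness statement. By Lemma \ref{dep}, $dv\wedge d|\nabla v|^2=0$. This means that $\nabla v$ is everywhere zero or an eigenvector of the Hessian of $v$.

We first find a submersion $u$ near $x$ such that $v$ and $|\nabla u|$ are functions of $u$. If $dv(x)\ne0$, take $u=v$. Otherwise, let $H$ be the Hessian at $x$, with eigenvalues $h_1,h_2$. The quadratic terms of the above identity give $H\xi\wedge H^2\xi=0$ for all $\xi$, that is, $h_1h_2(h_1-h_2)=0$. Since $h_1+h_2=1$ and a nondegenerate minimum is excluded, we may assume $(h_1,h_2)=(1,0)$.

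Let $\xi_1,\xi_2$ be the corresponding orthonormal eigenvector fields near $x$. Then $(\xi_1v)(\xi_2v)=0$. The function $u=\xi_1v$ satisfies $\xi_1u(x)=1$, so $u\ne0$ on a dense set and $\xi_2v\equiv0$. Then $u^2=|\nabla v|^2$, and Lemma \ref{dep} gives $\xi_2u\equiv0$. Hence $v=V(u)$ and $u=V'(u)\,\xi_1u$. So $|\nabla u|=\xi_1u$ is a function of $u$, first for $u\ne0$ and then everywhere by continuity.

In both cases put $r=\int du/|\nabla u|$. We have $1=\Delta v=v''(r)+v'(r)\Delta r$, with $v'\ne0$ on a dense set. So $\Delta r$ is a function of $r$. The same holds for all basic $C^1$ functions, by Lemma \ref{dep}.
\end{proof}

Let $P$ be the set of points of $U$ near which there is no normal parameter. By the lemma, $P$ is closed in $U$ and is locally at most one plaque. Thus $U\setminus P$ is connected. The choice of a sign for $dr$ defines a double cover of $U\setminus P$. Let $\widehat U$ be a connected component of it, and put $\kappa=\Delta r$ on $\widehat U$. This is the geodesic curvature of the level curves of $r$. It changes sign with $r$, and it satisfies the Riccati equation
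\begin{equation}\label{riccati}
\frac{d\kappa}{dr}=-K-\kappa^2<0 .
\end{equation}

\subsection*{Global symmetry}

Every basic function is locally a function of $\kappa$. Since $U$ is not compact, the local expressions could a priori branch. We exclude this by an argument from inverse spectral theory, in the spirit of the boundary control method \cite{Bel97}.

We use the transformation operator of \cite[Chapter 1, \S2]{Mar86}. For a $C^1$ function $q$ on $[-\eps,\eps]$, there is a Volterra operator
$$(\cT u)(r)=u(r)+\int_{-r}^rN(r,r')\,u(r')\,dr'$$
with continuous kernel, which has the following property for every $\lambda$. It sends each solution of $-u''=\lambda u$ to the solution of $-u''+qu=\lambda u$ with the same Cauchy data at $0$. The operator $\cT$ does not depend on $\lambda$, and it is invertible on $L^2(-\eps,\eps)$.

\begin{mylem}\label{global}
On $\widehat U$, every basic measurable function of $X$ agrees almost everywhere with a function of $\kappa$.
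\end{mylem}

\begin{proof}
For $x\in\widehat U$, normalize $r$ by $r(x)=0$, and write $f_x(r)$ for the local expression of a function $f$. By density of the span of the $e_j$, this makes sense for every basic $f\in L^2(\tau)$, and $f\mapsto f_x$ is continuous with values in $L^2(-\eps,\eps)$ for small $\eps$. Consider the map
$$\Psi=\big(\kappa,\ (e_j)_j,\ (de_j/dr)_j\big):\widehat U\longrightarrow\R^\N .$$
We claim that $\Psi(x)=\Psi(y)$ implies $\Psi_x=\Psi_y$ near $r=0$.

Put $\ell_x(r)=\exp\int_0^r\kappa_x$. The function $e_{j,x}$ solves $e''+\kappa_xe'=-\lambda_je$. Hence $\sqrt{\ell_x}\,e_{j,x}$ solves $-u''+q_xu=\lambda_ju$, with $q_x=\kappa_x'/2+\kappa_x^2/4$. Its Cauchy data at $0$ are those of $\sqrt{\ell_y}\,e_{j,y}$. If $\cT_x,\cT_y$ are the transformation operators of $q_x,q_y$, we get
$$\cT_x^{-1}\big(\sqrt{\ell_x}\,f_x\big)=\cT_y^{-1}\big(\sqrt{\ell_y}\,f_y\big)$$
for $f=e_j$, and so for every basic $f\in L^2(\tau)$. The operator $\cT_x-\cT_y$ maps $L^2$ to continuous functions. Consequently $\sqrt{\ell_x}\,f_x-\sqrt{\ell_y}\,f_y$ always has a continuous representative.

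Apply this to the indicator function $f$ of $\{|\kappa|>c\}$, which is basic on $X$, for $c>0$. By \eqref{riccati}, $f_x$ jumps exactly where $|\kappa_x|=c$, and similarly for $f_y$. Therefore $|\kappa_x|=|\kappa_y|$. Both $\kappa_x$ and $\kappa_y$ are strictly decreasing, so they are equal. Now $e_{j,x}$ and $e_{j,y}$ solve the same Cauchy problem, and the claim follows.

Each arc $r\mapsto\Psi_x(r)$ is injective by \eqref{riccati}. By the claim, these arcs are the charts of a one-dimensional manifold structure on $I=\Psi(\widehat U)$. This manifold is connected, because $\Psi$ is continuous. It is Hausdorff, because its topology is finer than the product topology. The first coordinate $\kappa:I\to\R$ is a local homeomorphism on a connected Hausdorff one-dimensional manifold, hence injective. So all the $e_j$ are functions of $\kappa$. The lemma follows by density and truncation.
\end{proof}

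In particular, $K$ is a function of $\kappa$. We can now define on $\widehat U$ the single-valued functions
$$r=-\int\frac{d\kappa}{K+\kappa^2},\qquad\ell=\exp\int\kappa\,dr,\qquad t=\int\frac{dr}{\ell}.$$
If $\widehat U$ has two sheets, the covering involution changes $\kappa$ into $-\kappa$. We then take all primitives to vanish at $\kappa=0$, so that the involution changes $t$ into $-t$.

We have $\Delta t=t''+\kappa t'=0$. Thus $t$ is a pluriharmonic submersion, and $g=4\pi\ell^2\,dt\wedge d^ct$. Lemma \ref{global}, applied to the basic function $\eta/g$, gives
\begin{equation}\label{rev}
\eta=F(t)\,dt\wedge d^ct .
\end{equation}
Here $-\log F$ is convex, because the curvature $R$ is positive. The function $F$ is even if there are two sheets.

\subsection*{End of the proof}

A psh function on $U\setminus P$ which is bounded above extends across $P$, then across $X\setminus U$, and is therefore constant. Applying this to $\pm t$, or to $|t|$ if there are two sheets, we see that $t(\widehat U)=\R$.

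Near a point of $P$, say on the plaque $z=0$, each branch of $t$ is a strictly monotone function of the function $v$ of Lemma \ref{normal}. It cannot be bounded, since it would then extend to a harmonic function with a strict extremum. By B\^ocher's theorem,
\begin{equation}\label{pole}
|t|=-c\log|z|+O(1),\qquad c>0 .
\end{equation}

Let $\varsigma$ be the image under $t$ of the measure $dt\wedge d^ct\wedge\omega^{n-1}$. By \eqref{rev}, $\int F\,d\varsigma<\infty$, so $\varsigma$ is locally finite. Let $\chi$ be a smooth function on $\R$ whose derivative has compact support, and let $u$ be the sum of $\chi(t)$ over the sheets of $\widehat U$. By \eqref{pole}, $u$ extends to a bounded smooth function on $U$, and $dd^cu$ is integrable. Lemma \ref{cutoff}, with $A=X\setminus U$ and $S=\omega$, gives
$$\int_\R\chi''\,d\varsigma=\int_Udd^cu\wedge\omega^{n-1}=0 .$$
So $\varsigma$ is a positive multiple of Lebesgue measure. In particular $\int_\R F(t)\,dt<\infty$.

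It also follows that the closed positive form $\Omega=dd^c\log\cosh t$ on $U\setminus P$ has finite mass. By the Skoda--El Mir theorem, it extends to a diffuse transverse current $\Omega=\alpha+dd^c\psi$ on $X$, with $\alpha$ smooth. The function $\psi-\log\cosh t$ is $\alpha$-psh and bounded above on $U\setminus P$, so it extends to $X$. The closed positive current
$$E=\alpha+dd^c(\psi-\log\cosh t)$$
vanishes on $U\setminus P$, and by \eqref{pole} it has a positive Lelong number along each plaque of $P$. By Siu's theorem, such a plaque lies on an invariant divisor of $X$. Hence $P=\emptyset$, and $E$ is an effective real divisor supported on $D$.

Finally, let $\vartheta$ be a pluriharmonic conjugate of $t$ on the universal cover of $U$, and put $w=e^{t+\ii\vartheta}$. The monodromy acts by $w\mapsto\zeta w^{\pm1}$ with $|\zeta|=1$, and \eqref{rev} reads
$$\eta=w^*\eta_C,\qquad\eta_C=F(\log|w|)\,\frac{\ii\,dw\wedge d\overline w}{8\pi|w|^2}.$$
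The metric $\eta_C$ has finite area and nonnegative curvature. This is case (d), and Theorem \ref{main} is proved.\qed

\section{Fibrations and divisors induced by cohomology}

\begin{proof}[Proof of Corollary \ref{CdF}]
Let $s,s'$ be linearly independent parallel sections. The diffuse part $R$ of $T$ is nonzero, and by \eqref{local} it is transverse for both foliations. So it vanishes wherever $s\wedge s'\ne0$. A diffuse current gives no mass to proper analytic subsets, hence $s\wedge s'\equiv0$. Write $s'=fs$, with $f$ meromorphic and nonconstant. Since both sections are parallel, $df\wedge s=0$. So $f$ is a first integral, and we are in case (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonvan}]
We first check that, whenever the proof of Theorem \ref{main} ends in case (a), (b) or (d), the class $c_1(L)$ contains an effective real divisor. This suffices to get an effective $\Q$-divisor, since a nonempty rational polyhedron contains a rational point.

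In case (a), choose a modification $p$ such that $w$ becomes a morphism $f$ to a compact curve. Over a Zariski open set, $p^*T$ is the pull-back of a positive measure $\sigma$, of finite mass. So $p^*T-f^*\sigma$ is an effective divisor, and $f^*\sigma$ is cohomologous to a nonnegative multiple of a fiber. In the other two cases, $T-R$ is an effective divisor supported on $D\cup\operatorname{div}s$. In case (b), $R=0$. In case (d), Proposition \ref{poisson} shows that $\{R\}$ is a positive multiple of $\{\Omega\}=\{E\}$.

Under the hypothesis of the corollary, every nonzero parallel section for $(L^m,h^m)$ is therefore in case (c) and has no first integral. By the previous proof, it is unique up to a scalar. Suppose that there are such sections $s$ and $s'$ for two exponents $m<m'$. On a Zariski open set, both transverse metrics are constant positive multiples of $T$. So $s'/s$ is a meromorphic section of $L^{m'-m}$ of constant norm. Then $T$ vanishes on a Zariski open set, a contradiction.
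\end{proof}

\section{Proof of Theorem \ref{flag}}

In this section $h$ is smooth, so $T$ is a smooth semipositive form of maximal rank $\nu$. We put $q=n-\nu$. If (ii) holds, give $K_Z^{-1}$ an invariant metric, which has positive curvature. Then $\Lambda^\nu dw$ is a nonzero parallel section, and (i) follows from Theorem \ref{HL}.

Assume (i), and let $s\ne0$ be a parallel section of $\Omega^\nu_X\otimes L$. Applying $\overline\partial$ to $\partial s=\partial\varphi\wedge s$ gives $T\wedge s=0$. At a point where $T=\ii\sum_{j\le\nu}\xi_j\wedge\overline\xi_j$ has rank $\nu$, this forces $s$ to be a multiple of $\xi_1\wedge\dots\wedge\xi_\nu$. So $s$ is decomposable on an open set, and hence everywhere.

On $X^\circ=\{s\ne0\}$, the kernel of $s$ is a regular foliation $\cF$ of codimension $\nu$. In suitable local coordinates and frames, $s=dz_1\wedge\dots\wedge dz_\nu$, and then $\varphi=\varphi(z)$. As before, we call basic what depends locally only on $z$. Put
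$$\mu=\ii^{\nu^2}e^{-\varphi}s\wedge\overline s,\qquad\tau=\mu\wedge\omega^q,$$
and scale $s$ so that $\tau$ is a probability measure. On $X^\circ$ we have $T^\nu=b\,\mu$, with $b\ge0$ smooth and basic. The number $c=\int b\,d\tau=\int T^\nu\wedge\omega^q$ is positive.

The next lemma is where rigidity is used. Its proof concentrates mass through Monge--Amp\`ere equations, following \cite{Mou98}, \cite{Bou02} and \cite{DP04}.

\begin{mylem}\label{ergodic}
Every basic Borel set $B\subset X^\circ$ satisfies $\tau(B)\in\{0,1\}$.
\end{mylem}

\begin{proof}
It suffices to show that $\tau(B)>0$ implies $\int_Bb\,d\tau\ge c$, since this inequality cannot hold for both $B$ and its complement.

Let $dV$ be a smooth positive volume form of mass one on $X$, and write $dV=f\tau$ on $X^\circ$. By Yau's theorem, there are K\"ahler forms $\omega_\eps\in\{T+\eps\omega\}$ with
$$\omega_\eps^n=\Big(\int_X(T+\eps\omega)^n\Big)\,dV\ \ge\ \binom n\nu\eps^q\,c\,dV .$$
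By rigidity and weak compactness, $\omega_\eps\to T$ weakly as $\eps\to0$.

Let $\cF^\perp$ be the $\omega$-orthogonal complement of $\cF$. Define $a_\eps$ and $b_\eps$ on $X^\circ$ by
$$\mu\wedge\omega_\eps^q=\eps^qa_\eps\,\tau,\qquad\omega_\eps^\nu|_{\cF^\perp}=b_\eps\,\mu|_{\cF^\perp}.$$
The determinant of a positive Hermitian matrix is at most the product of the determinants of its diagonal blocks. Hence $cf\le a_\eps b_\eps$.

The positive current $\mathbf 1_B\,\mu$ is closed on $X^\circ$, hence on $X$ by the Skoda--El Mir theorem. As $T\wedge\mu=0$, we get
$$\int_Ba_\eps\,d\tau=\eps^{-q}\int_B\mu\wedge(T+\eps\omega)^q=\tau(B).$$
Next, for $\delta>0$, write $T_\delta=(T+\delta\omega)|_{\cF^\perp}$ and $T_\delta^\nu=b^{(\delta)}\mu|_{\cF^\perp}$. The arithmetic-geometric mean inequality gives
$$b_\eps^{1/\nu}\le\big(b^{(\delta)}\big)^{1/\nu}\,\nu^{-1}\operatorname{tr}_{T_\delta}\big(\omega_\eps|_{\cF^\perp}\big),$$
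and the right side is linear in $\omega_\eps$. Let $A\subset B$ be compact. We integrate against a cut-off function, let $\eps\to0$ and $\delta\to0$, and let the cut-off decrease to $\mathbf 1_A$. This yields $\limsup_\eps\int_Ab_\eps^{1/\nu}d\tau\le\int_Ab^{1/\nu}d\tau$. Two applications of H\"older's inequality now give
$$\Big(\int_A(cf)^{\frac1{\nu+1}}d\tau\Big)^{\nu+1}\le\tau(B)\Big(\int_Bb^{1/\nu}d\tau\Big)^\nu\le\tau(B)^\nu\int_Bb\,d\tau .$$
Let $A$ exhaust $B$ in measure, and let $dV$ tend to $\mathbf 1_B\,\tau/\tau(B)$ in total variation. The left side tends to $c\,\tau(B)^\nu$, which proves the claim.
\end{proof}

\subsection*{The transverse model}

By Lemma \ref{ergodic}, continuous basic functions on $X^\circ$ are constant. In particular $T^\nu=c\,\mu$. So $T$ induces on the local transversals a K\"ahler--Einstein metric of positive Ricci curvature. All scalar invariants of its curvature tensor and of the covariant derivatives of this tensor are basic, hence constant. By \cite{PTV96}, the metric is locally homogeneous.

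Since the Ricci form is nondegenerate, the local de Rham decomposition has no flat or hyperk\"ahler factor. There are thus only finitely many parallel orthogonal complex structures, and local Killing fields are holomorphic.

Let $\mathfrak g$ be the Lie algebra of germs of Killing fields at a point $o$ of a transversal, and let $\mathfrak h$ be the isotropy subalgebra. To obtain a global model we use Koszul's formula \cite{Kos55}. Each $\xi\in\mathfrak g$ acts on the anticanonical bundle and preserves its metric, whose curvature is $T$. This action provides Hamiltonians $f_\xi$ with $df_\xi=\iota_\xi T$ and $\xi f_\zeta=f_{[\xi,\zeta]}$. The linear form $l(\xi)=f_\xi(o)$ therefore satisfies
$$l([\xi,\zeta])=T_o(\zeta,\xi).$$
As $T_o$ is nondegenerate and $\mathfrak g$ is transitive, $\mathfrak h$ is the Lie algebra of the coadjoint stabilizer of $l$. So it generates a closed connected subgroup $\mathbf H$ of the simply connected group $\mathbf G$ with Lie algebra $\mathfrak g$.

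The quotient $Z=\mathbf G/\mathbf H$ is a simply connected homogeneous K\"ahler--Einstein manifold, locally isomorphic to the transversals. It is compact by Myers' theorem, so it is a flag manifold \cite[Chapter 8]{Bes87}. Holomorphic isometries between connected open subsets of $Z$ extend to $Z$. We thus obtain a representation $\rho$ of $\pi_1(X^\circ)$ in the compact group of holomorphic isometries of $Z$, and an equivariant developing map $w$ on the universal cover of $X^\circ$. Comparing $s$ with $\Lambda^\nu dw$ identifies $L$ with $w^*K_Z^{-1}$. This identification is an isometry up to a constant, because $T^\nu=c\,\mu$.

\subsection*{Extension across the zeros of $s$}

The bundle $K_Z^{-1}$ is very ample. By homogeneity, the sum of the squared norms of an orthonormal basis of its sections is constant. Pulling back such a basis, we get linearly independent multivalued sections $\sigma_i$ of $L$ on $X^\circ$, with unitary monodromy, which we scale so that $\sum|\sigma_i|_h^2=1$.

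Consider a general point of a divisorial component $\{x_1=0\}$ of $X\setminus X^\circ$, and diagonalize the local monodromy. Since the $\sigma_i$ are bounded, we have $\sigma_i=x_1^{\alpha_i}f_i$ with $0\le\alpha_i<1$ and $f_i\not\equiv0$ holomorphic. Then
$$e^\varphi=\sum_i|x_1|^{2\alpha_i}|f_i|^2 .$$
Restrict this identity to a general transverse disc, where $f_i=\sum_kc_{ik}x_1^k$, and average over the circle $|x_1|=r$. The left side is smooth, so its average has an asymptotic expansion in integer powers of $r^2$. The average of the right side is $\sum_{i,k}|c_{ik}|^2r^{2k+2\alpha_i}$. Hence all the $\alpha_i$ vanish.

So $\rho$ factors through $\pi_1(X)$, and the $\sigma_i$ extend holomorphically to $\widetilde X$. They have no common zero, since $\sum|\sigma_i|^2_h=1$. Hence $w$ extends to a holomorphic map $\widetilde X\to Z$, and $L$ is the descent of $w^*K_Z^{-1}$.

If the closure of the image of $\rho$ were not transitive, it would preserve a nonconstant real analytic function on $Z$. Its pull-back would contradict Lemma \ref{ergodic}. This proves (ii).

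Finally, let $s'\ne0$ be a parallel section of $\Omega^\nu_X\otimes L^m$. It also satisfies $T\wedge s'=0$, so $s'/s$ is a meromorphic section of $L^{m-1}$. Its norm is basic, hence constant. Therefore $(m-1)T=0$, so $m=1$ and $s'$ is a constant multiple of $s$. By Theorem \ref{HL}, this gives the last assertion.\qed

\section{On the sharpness of the classification}

Case (a) of Theorem \ref{main} is realized by pulling back a sufficiently positive line bundle from a curve. Case (b) is realized by a holomorphic $1$-form on a simple complex torus, with $L$ trivial.

For case (c) and for Theorem \ref{flag}, let $Z$ be any flag manifold and let $Y$ be a curve of genus at least two. Choose a representation of $\pi_1(Y)$ with dense image in a maximal compact subgroup of $\mathrm{Aut}^0(Z)$. On $X=(\widetilde Y\times Z)/\pi_1(Y)$, the bundle $L=K_{X/Y}^{-1}$ satisfies condition (ii). It is also rigid. Indeed, if $T+dd^cu\ge0$, then $u(\cdot,z)$ is subharmonic on $\widetilde Y$ for almost every $z$. The fiber integral of $e^u$ is subharmonic on $Y$, hence constant. So $e^{u(\cdot,z)}$ is harmonic for almost every $z$, which forces $u(\cdot,z)$ to be constant. Then $u$ is an invariant function on $Z$, and is constant. Thus every flag manifold occurs in Theorem \ref{flag}. For $Z=\PP^1$ this is Mumford's example, and it shows that the exception in Corollary \ref{nonvan} does occur.

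For case (d), take $X=\PP^2$ with coordinates $[x:y:z]$, $L=\cO(3)$, and an irrational number $0<\lambda<1$. Put
$$s=\lambda yz\,dx+(1-\lambda)xz\,dy-xy\,dz,$$
$$e^\varphi=|x|^{2-2\lambda}|y|^{2\lambda}\big(|z|^2+|x|^{2\lambda}|y|^{2-2\lambda}\big)^2 .$$
With $w=x^\lambda y^{1-\lambda}/z$, we have $s=xyz\,dw/w$ and $\eta=\ii\,dw\wedge d\overline w/(1+|w|^2)^2$. This form has finite mass, since it is a multiple of the diffuse part of $T$. So $s$ is parallel and $H^1(\PP^2,\cI(h))\ne0$. Here $L$ is ample and $X$ is simply connected, yet the general leaf is transcendental.

\begin{myrem}{\rm
Section 6 of \cite{Wu19} asks whether the Lefschetz map remains surjective when $\cI(\varphi)$ is replaced by $\cI((1-\delta)\varphi)$ for small $\delta>0$. Without further assumptions it does not. Let $X$ be the blow-up of $\PP^2$ at two points, with exceptional curves $E_1,E_2$, and let $L=\cO(E_1+E_2)$ with $T=[E_1]+[E_2]$. The modified ideal is trivial, and $H^1(X,K_X\otimes L)$ is dual to $H^1(X,\cO(-E_1-E_2))=\C$. However, $H^0(X,\Omega^1_X\otimes L)=0$ by Hartogs' theorem.}
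\end{myrem}

\end{document}
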